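\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{op}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\Fdim}{dim_F}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title[Fourier dimension of the graph of fBm: a short proof]
{Fourier dimension of the graph of fractional Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the graph of fractional Brownian motion has
Fourier dimension $1$ almost surely. This was proved by Lai and Lee for Hurst
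index $H\ge 1/2$, and by Lee and Tindel for $H<1/2$, through a combinatorial
analysis of multiple integrals. The present argument treats all $H\in(0,1)$
together. An elementary moment inequality of the type introduced by Rio
reduces the problem to an integral in one variable, which is estimated by one
integration by parts. We also find that the graph of a symmetric
$\alpha$-stable process has Fourier dimension $\min\{1,\alpha\}$ almost surely.
\end{abstract}

\maketitle

\section{Introduction}

Graphs of stochastic processes are among the oldest examples of random
fractals. The Brownian graph has Hausdorff dimension $3/2$ by a theorem of
Taylor \cite{Tay55}. For \emph{fractional Brownian motion} (fBm) with Hurst
index $H\in(0,1)$, the continuous centered Gaussian process
$B=\{B(t):t\ge0\}$ with
\[
  \E[B(s)B(t)]=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right),
\]
the corresponding value is $2-H$; see Orey \cite{Ore70}. Another classical
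example is the \emph{symmetric $\alpha$-stable process} $X$, where
$\alpha\in(0,2]$. This is the L\'evy process with
$\E[e^{i\eta X(t)}]=e^{-t|\eta|^\alpha}$, and its graph has Hausdorff
dimension $\max\{1,2-1/\alpha\}$ \cite{BG62}.

This paper is about the Fourier dimension of these graphs. For a Borel
probability measure $\mu$ on $\R^d$, put
$\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$. The \emph{Fourier
dimension} of a Borel set $E\subset\R^d$ is
\[
  \Fdim E=\sup\left\{\beta\in[0,d]:
  |\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}
  \text{ for some $\mu$ with $\mu(E)=1$}\right\},
\]
where $\lesssim$ denotes an inequality up to a constant factor independent of
$\xi$. One always has $\Fdim E\le\hdim E$, and $E$ is a \emph{Salem set} when
equality holds; see \cite{Mat15}.

Kahane showed that images of compact sets under fBm are Salem sets
\cite{Kah85}, and asked whether the same is true of graphs \cite{Kah93}.
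Fraser, Orponen and Sahlsten \cite{FOS14} gave a negative answer by proving
that the graph of a real function has Fourier dimension at most $1$. They
conjectured that fBm attains this value. Fraser and Sahlsten \cite{FS18}
settled the case $H=1/2$ using It\^o calculus. Lai and Lee \cite{LL25} then
treated $H>1/2$, and Lee and Tindel \cite{LT25} adapted their method to
$H<1/2$.

\subsection{Main results and contributions}
We write $\G(X)=\{(t,X(t)):0\le t\le1\}$ for the graph of a process $X$. Our
purpose is to give a simple proof of the following theorem, which contains
\cite[Theorem 1.1]{LL25} and \cite[Theorem 1.1]{LT25}.

\begin{theorem}\label{th:fbm}
If $B$ is a fractional Brownian motion with Hurst index $H\in(0,1)$, then
$\Fdim\G(B)=1$ almost surely.
\end{theorem}

The proofs in \cite{LL25,LT25} expand the $2q$-th moment of the Fourier
transform of the graph measure into integrals over a $2q$-dimensional simplex
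and integrate by parts in $q$ variables. The resulting terms are controlled by
Fa\`a di Bruno's formula, strong local nondeterminism, and derivative estimates
that differ on the two sides of $H=1/2$. None of these steps is needed here.
Apart from textbook analysis and probability, the only fact we quote in proving
Theorem~\ref{th:fbm} is the moving average representation \eqref{eq:mvn} of
fBm.

The method also applies to stable processes, taken with right-continuous paths
having left limits.

\begin{theorem}\label{th:stable}
If $X$ is a symmetric $\alpha$-stable process with $\alpha\in(0,2]$, then
$\Fdim\G(X)=\min\{1,\alpha\}$ almost surely. In particular, $\G(X)$ is almost
surely a Salem set when $\alpha=1$.
\end{theorem}

The lower bound, and the equality for $\alpha\ge1$, are
\cite[Theorem 1.2]{LL25}. The upper bound for $\alpha<1$ follows from a
projection and answers \cite[Open Problem 1.4]{LL25} in the negative. Our upper
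bounds do not depend on the time interval, so both theorems also hold for the
graph over $[0,\infty)$.

\subsection{Overview of the proof and its sources}
We must bound the moments of $S(1)$, where
\[
  S(\tau)=\int_0^\tau e^{i(\lambda t+\eta B(t))}\,dt.
\]
Differentiating $|S|^{2q}$ and one of the resulting factors exposes two times
$s<t$. Everything except the integrand at time $t$ is known at time $s$. It is
therefore enough to estimate
\begin{equation}\label{eq:intro}
  \int_s^\tau e^{i\lambda t}\,\E\big[Ze^{i\eta B(t)}\big]\,dt
\end{equation}
for random variables $Z$ that depend only on the past up to time $s$. The noise
arriving after $s$ damps the expectation by a factor
$\exp(-\kappa\eta^2(t-s)^{2H})$, while the noise before $s$ contributes a phase
that is regular for $t>s$. As a result, the expectation has integral
$O(|\eta|^{-1/H})$ and total variation $O(1)$ as a function of $t$. The first
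fact gives decay in $\eta$, and the second gives decay in $\lambda$.

The ingredients have earlier sources. The passage from moments to almost sure
decay is Kahane's \cite{Kah85}. The separate treatment of horizontal and
vertical frequencies appears in \cite{FS18,LL25}, and integration by parts is
also the source of horizontal decay in \cite{LL25}. The reduction to
\eqref{eq:intro} is a continuous-time form of the moment inequalities for
dependent sums of Rio \cite[Theorem 2.5]{Rio00} and Dedecker and Doukhan
\cite[Proposition 4]{DD03}, and its proof follows their idea. Splitting fBm into
a regular past and an independent future is standard in work on regularization
by noise and averaging; see, for example, \cite{CG16,HL20,Le20}. What we add is
the total variation bound, uniform in $\eta$, and the observation that together
with the moment inequality it settles the problem.

Section~\ref{s:pre} proves two known lemmas on Fourier dimension, and
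Section~\ref{s:moment} proves the moment inequality. Section~\ref{s:stable}
treats stable processes and is not needed for Theorem~\ref{th:fbm}, which is
proved in Section~\ref{s:fbm}.

\subsection{An open problem}
The moment inequality relies on the ordering of time, so it does not directly
address the following question.

\begin{op}
Determine the Fourier dimension of the graph of a real-valued fractional
Brownian field indexed by $[0,1]^N$, where $N\ge2$.
\end{op}

\section{Preliminaries}\label{s:pre}

\subsection{From moments to Fourier decay}
The first lemma is a form of Kahane's criterion. A version that, like this one,
places no restriction on the constants $C_q$ is \cite[Lemma 8.1]{Fra24}.

\begin{lemma}\label{lem:kahane}
Let $\mu$ be a random probability measure on $\R^2$ with almost surely compact
support, and let $\gamma>0$. Assume that for each integer $q\ge2$ there is
$C_q<\infty$ such that
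\[
  \E\,|\widehat\mu(\xi)|^{2q}\le C_q|\xi|^{-\gamma q}
  \qquad\text{for }|\xi|\ge1.
\]
Then, almost surely, $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$ for every
$\beta\in(0,\gamma)$.
\end{lemma}

\begin{proof}
Fix $q\ge2$ with $\gamma q>3$. The integral
\[
  A=\int_{|\zeta|\ge1}|\zeta|^{\gamma q-3}|\widehat\mu(\zeta)|^{2q}\,d\zeta
\]
has finite expectation, so it is almost surely finite. Since $\mu$ has compact
support, $\widehat\mu$ is Lipschitz with some random constant $L\ge1$. Let
$|\xi|\ge2$. On the disc with center $\xi$ and radius
$|\widehat\mu(\xi)|/(2L)\le1/2$, we have
$|\widehat\mu(\zeta)|\ge|\widehat\mu(\xi)|/2$ and $|\zeta|\ge|\xi|/2$.
Integrating over this disc gives
$|\xi|^{\gamma q-3}|\widehat\mu(\xi)|^{2q+2}\lesssim L^2A$. Hence, almost
surely,
\[
  |\widehat\mu(\xi)|\lesssim|\xi|^{-(\gamma q-3)/(2q+2)},
\]
and the exponent tends to $-\gamma/2$ as $q\to\infty$.
\end{proof}

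\subsection{Measures on graphs}
The upper bound in Theorem~\ref{th:fbm} is due to Fraser, Orponen and Sahlsten
\cite{FOS14}. For completeness, we derive it from Plancherel's theorem.

\begin{lemma}\label{lem:upper}
The graph of a Borel function $h:[0,\infty)\to\R$ has Fourier dimension at
most $1$.
\end{lemma}

\begin{proof}
Suppose that a probability measure $\mu$ on the graph satisfies
$|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$ with $\beta>1$. Its first marginal
has Fourier transform $\widehat\mu(\cdot,0)\in L^2(\R)$, and so has a density
$\rho\in L^2(\R)$. For each $\xi_2$, the function $\widehat\mu(\cdot,\xi_2)$ is
the Fourier transform of $\rho\,e^{-2\pi i\xi_2h}$. Thus, for $\xi_2\ne0$,
\[
  \int_\R\rho^2\,dt=\int_\R|\widehat\mu(\xi_1,\xi_2)|^2\,d\xi_1
  \lesssim\int_\R(\xi_1^2+\xi_2^2)^{-\beta/2}\,d\xi_1
  \lesssim|\xi_2|^{1-\beta}.
\]
Letting $\xi_2\to\infty$ gives $\rho=0$, a contradiction.
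\end{proof}

For lower bounds we use the \emph{graph measure} $\mu_X$, the image of Lebesgue
measure on $[0,1]$ under $t\mapsto(t,X(t))$. Its Fourier transform is
\begin{equation}\label{eq:ft}
  \widehat{\mu_X}(\xi)=\int_0^1e^{i(\lambda t+\eta X(t))}\,dt,
  \qquad\text{where }(\lambda,\eta)=-2\pi\xi.
\end{equation}

\section{A moment inequality for adapted integrals}\label{s:moment}

From now on, $(\F_t)_{t\ge0}$ is a filtration, $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$, $q\ge2$ is an integer, and $q'=q/(q-1)$. Random variables may be
complex-valued.

\begin{lemma}\label{lem:moment}
Let $f$ be a right-continuous adapted process with $|f|\le1$. Assume that
\[
  \left|\int_s^\tau\E[Zf(t)]\,dt\right|\le\delta\|Z\|_{q'}
\]
for all $0\le s\le\tau\le1$ and all bounded $\F_s$-measurable $Z$. Then
\[
  \E\left|\int_0^1f(t)\,dt\right|^{2q}\le(4q^2\delta)^q.
\]
\end{lemma}

\begin{proof}
Put $S(t)=\int_0^tf(r)\,dr$ and $m=\sup_{0\le t\le1}\|S(t)\|_{2q}\le1$. The
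paths of $S$ are Lipschitz and start at $0$. Writing $P=S^{q-1}\bar S^{q}$, we
get from the product rule
\[
  |S(\tau)|^{2q}=2q\re\int_0^\tau P(t)f(t)\,dt,
  \qquad P(t)=\int_0^tZ(s)\,ds,
\]
where
\[
  Z=(q-1)S^{q-2}\bar S^{q}f+q\,S^{q-1}\bar S^{q-1}\bar f.
\]
The variable $Z(s)$ is bounded and $\F_s$-measurable, and
$|Z(s)|\le2q|S(s)|^{2q-2}$. Since $(2q-2)q'=2q$, it follows that
$\|Z(s)\|_{q'}\le2q\,m^{2q-2}$. By Fubini's theorem and the assumption,
\[
  \E|S(\tau)|^{2q}=2q\re\int_0^\tau\!\int_s^\tau\E[Z(s)f(t)]\,dt\,ds
  \le4q^2\delta\,m^{2q-2}
\]
for every $\tau\in[0,1]$. Taking the supremum over $\tau$ gives
$m^2\le4q^2\delta$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X$ be a real-valued adapted process whose paths are right-continuous with
left limits, and let $a>0$. Assume that for each $q\ge2$ there is $C<\infty$
such that
\begin{equation}\label{eq:hyp}
  \left|\int_s^\tau e^{i\lambda t}\,\E\big[Ze^{i\eta X(t)}\big]\,dt\right|
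  \le\frac{C\|Z\|_{q'}}{\max\{|\lambda|,|\eta|^a\}}
\end{equation}
for all $(\lambda,\eta)\ne(0,0)$, all $0\le s\le\tau\le1$ and all bounded
$\F_s$-measurable $Z$. Then, almost surely,
$\min\{1,a\}\le\Fdim\G(X)\le1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:moment} to the integrand in \eqref{eq:ft}. For
$|\xi|\ge1$ we have $\max\{|\lambda|,|\eta|\}\ge|\xi|\ge1$, so
\[
  \E\,|\widehat{\mu_X}(\xi)|^{2q}
  \le\left(\frac{4q^2C}{\max\{|\lambda|,|\eta|^a\}}\right)^q
  \le(4q^2C)^q\,|\xi|^{-\min\{1,a\}q}.
\]
The paths of $X$ are bounded on $[0,1]$, so $\mu_X$ has compact support. The
lower bound now follows from Lemma~\ref{lem:kahane}, and the upper bound from
Lemma~\ref{lem:upper}.
\end{proof}

\section{The graph of a symmetric stable process}\label{s:stable}

When the increments are independent, the integral in \eqref{eq:hyp} can be
computed exactly.

\begin{proof}[Proof of Theorem~\ref{th:stable}]
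Let $(\F_t)$ be the natural filtration of $X$. For bounded $\F_s$-measurable
$Z$ and $t\ge s$,
\[
  e^{i\lambda t}\,\E\big[Ze^{i\eta X(t)}\big]
  =e^{i\lambda s}\,\E\big[Ze^{i\eta X(s)}\big]\,
   e^{(i\lambda-|\eta|^\alpha)(t-s)}.
\]
The integral over $[s,\tau]$ therefore has modulus at most
$2\|Z\|_1/\big|i\lambda-|\eta|^\alpha\big|$. So \eqref{eq:hyp} holds with
$a=\alpha$ and $C=2$, and Proposition~\ref{prop:criterion} gives
$\min\{1,\alpha\}\le\Fdim\G(X)\le1$.

Let $\alpha<1$. Then the range of $X$ has Hausdorff dimension $\alpha$ almost
surely \cite{BG60}. If a probability measure $\mu$ on the graph satisfies
$|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$, then its second marginal is
carried by the range and has the same decay. As Fourier dimension never exceeds
Hausdorff dimension, $\min\{\beta,1\}\le\alpha$, and hence $\beta\le\alpha$.

Finally, for $\alpha=1$ we have $\hdim\G(X)=1$ almost surely \cite{BG62}, so
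the graph is a Salem set.
\end{proof}

\section{The graph of fractional Brownian motion}\label{s:fbm}

Fix $H\in(0,1)$. Mandelbrot and Van Ness \cite{MVN68} showed that, for a
two-sided Brownian motion $W$ and a suitable constant $c_H>0$, the continuous
version of
\begin{equation}\label{eq:mvn}
  B(t)=c_H\int_{-\infty}^t
  \left[(t-r)^{H-1/2}-(-r)_+^{H-1/2}\right]dW(r),\qquad t\ge0,
\end{equation}
is an fBm with Hurst index $H$. Here $(-r)_+^{H-1/2}$ is $0$ for $r\ge0$.
Theorem~\ref{th:fbm} concerns only the law of $B$, so we work with this
version. Let $\F_s$ be the completed $\sigma$-field generated by the increments
of $W$ on $(-\infty,s]$. Then $B$ is adapted.

\begin{proposition}\label{prop:key}
The process $B$ satisfies \eqref{eq:hyp} with $a=1/H$ and a constant $C$
depending only on $H$ and $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:fbm} assuming Proposition~\ref{prop:key}]
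Since $1/H>1$, Proposition~\ref{prop:criterion} gives $\Fdim\G(B)=1$ almost
surely.
\end{proof}

\subsection{Past and future}
Fix $s\ge0$. For $u>0$, split the integral \eqref{eq:mvn} at $r=s$ to write
$B(s+u)=Y(u)+V(u)$, where
\begin{align*}
  Y(u)&=c_H\int_{-\infty}^s
        \left[(s+u-r)^{H-1/2}-(-r)_+^{H-1/2}\right]dW(r),\\
  V(u)&=c_H\int_s^{s+u}(s+u-r)^{H-1/2}\,dW(r).
\end{align*}
The variable $Y(u)$ is $\F_s$-measurable. The variable $V(u)$ is independent of
$\F_s$, and is centered Gaussian with variance $2\kappa u^{2H}$, where
$\kappa=c_H^2/(4H)$.

\begin{lemma}\label{lem:past}
There is a constant $K$, depending only on $H$ and $q$, such that
\[
  \|Y(v)-Y(u)\|_q\le Ku^{H-1}(v-u)\qquad\text{for }0<u<v.
\]
\end{lemma}

\begin{proof}
By the isometry for Wiener integrals and the mean value theorem,
\begin{align*}
  \|Y(v)-Y(u)\|_2^2
  &=c_H^2\int_0^\infty\left[(v+x)^{H-1/2}-(u+x)^{H-1/2}\right]^2dx\\
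  &\le c_H^2(v-u)^2\int_0^\infty(u+x)^{2H-3}\,dx
   =\frac{c_H^2}{2-2H}\,u^{2H-2}(v-u)^2.
\end{align*}
The $L^q$ norm of a centered Gaussian variable is a multiple of its $L^2$ norm,
with a factor depending only on $q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $Z$ be bounded and $\F_s$-measurable. By homogeneity, we may take
$\|Z\|_{q'}=1$. Put $\varphi(u)=\E[Ze^{i\eta B(s+u)}]$. The left side of
\eqref{eq:hyp} equals $|I|$, where
\[
  I=\int_0^{\tau-s}e^{i\lambda u}\varphi(u)\,du.
\]
Since $V(u)$ is independent of $\F_s$, for $u>0$ we have
\[
  \varphi(u)=w(u)\psi(u),\qquad
  w(u)=e^{-\kappa\eta^2u^{2H}},\qquad
  \psi(u)=\E\big[Ze^{i\eta Y(u)}\big].
\]
Note that $|\psi|\le\|Z\|_1\le1$.

\medskip
\noindent\textbf{Vertical bound.} If $\eta\ne0$, then
\begin{equation}\label{eq:vertical}
  |I|\le\int_0^\infty w(u)\,du
  =|\eta|^{-1/H}\int_0^\infty e^{-\kappa x^{2H}}dx.
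\end{equation}

\medskip
\noindent\textbf{Horizontal bound.} H\"older's inequality, the inequality
$|e^{ix}-e^{iy}|\le|x-y|$ and Lemma~\ref{lem:past} give
\[
  |\psi(v)-\psi(u)|\le|\eta|\,\|Y(v)-Y(u)\|_q\le K|\eta|u^{H-1}(v-u)
  \qquad\text{for }0<u<v.
\]
So $\psi$ and $\varphi$ are locally Lipschitz on $(0,\infty)$, and
$|\psi'(u)|\le K|\eta|u^{H-1}$ almost everywhere. The function $w$ is monotone
with values in $(0,1]$. Substituting $x=|\eta|u^H$, we obtain
\begin{align*}
  \int_0^\infty|\varphi'(u)|\,du
  &\le\int_0^\infty|w'(u)|\,du
     +K\int_0^\infty|\eta|u^{H-1}e^{-\kappa\eta^2u^{2H}}du\\
  &\le1+\frac KH\int_0^\infty e^{-\kappa x^2}dx=:M.
\end{align*}
This also holds for $\eta=0$, when $\varphi$ is constant. The number $M$
depends only on $H$ and $q$. For $\lambda\ne0$, integrate by parts on
$[\varepsilon,\tau-s]$ and let $\varepsilon\downarrow0$. Since $|\varphi|\le1$,
this gives
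\begin{equation}\label{eq:horizontal}
  |I|\le\frac{2+M}{|\lambda|}.
\end{equation}
Together, \eqref{eq:vertical} and \eqref{eq:horizontal} are \eqref{eq:hyp} with
$a=1/H$. This proves Proposition~\ref{prop:key}, and with it
Theorem~\ref{th:fbm}. \qed

\end{document}
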